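\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ol{\overline}

\begin{document}

\title{\textbf{Branch points of surfaces of least area\\ in a homotopy class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{MSC Classification 53A10, 58E12, 57M12}

\begin{abstract}
Gulliver showed that a projective plane which has the least area among
all homotopically nontrivial projective planes in a Riemannian
$3$-manifold is immersed. We consider an arbitrary closed surface,
orientable or not, and require only that it minimize area in its own
homotopy class. We show that such a surface is immersed, with one
exception: its lift to the covering space determined by its fundamental
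group may be a branched covering of an embedded minimal surface. The
exception does occur. We also construct an immersed projective plane of
least area in its homotopy class which is not embedded even in the
universal covering space.
\end{abstract}

\section{Introduction}

Let $M$ be a connected Riemannian $3$-manifold without boundary, and let
$\Sigma$ be a closed connected surface with a conformal structure. Neither
is assumed orientable, and $M$ need not be compact. In local conformal
coordinates $(x,y)$, the {\bf area} and {\bf energy} of a Lipschitz mapping
$f:\Sigma\to M$ are
\begin{equation}
A(f)=\int_\Sigma |f_x\wedge f_y|\,dx\,dy,\qquad
E(f)=\frac12\int_\Sigma(|f_x|^2+|f_y|^2)\,dx\,dy .
\end{equation}
One has $A(f)\le E(f)$, with equality for conformal mappings. As in
\cite{G13}, a conformal harmonic mapping will be called a {\em conformally
parameterized minimal surface} (CMS). A nonconstant CMS is an immersion
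away from finitely many {\bf branch points}, at which its differential
vanishes.

We say that $f$ has {\bf least area} if $A(f)\le A(h)$ for every Lipschitz
mapping $h$ homotopic to $f$. Let $M_f$ be the covering space of $M$ with
fundamental group $f_*\pi_1(\Sigma)$, and let $\ol f:\Sigma\to M_f$ be the
lift of $f$. For a connected surface $S$, write $S^+$ for its orientation
double cover if $S$ is nonorientable, and for $S$ itself otherwise.

Our main result is the following.

\begin{thm}\label{main}
Let $\Sigma$ be any closed connected surface, and let $f:\Sigma\to M^3$ be
a nonconstant CMS of least area. Then either $f$ is an immersion, or
$\ol f$ is a branched covering of a closed embedded minimal surface
$S\subset M_f$ for which $S^+\to M_f$ has least area.
\end{thm}

For the projective plane the exceptional case can be described more
closely.

\begin{cor}\label{rp2}
Let $f:\R P^2\to M^3$ be a nonconstant CMS of least area which has a branch
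point. Then $f$ is injective on $\pi_1$, and $\ol f$ is a branched
covering, of odd degree $d\ge3$, of an embedded projective plane in $M_f$.
The composition $S^2\to\R P^2\to M$ represents $d$ times a nonzero element
of $\pi_2(M)$, and this element is represented by an embedded sphere in the
universal cover of $M$.
\end{cor}

This contains the main theorem of Gulliver \cite{G13}, in which $f$ is
assumed to minimize area among {\em all} mappings $\R P^2\to M$ not
homotopic to a constant. Indeed, if such an $f$ had a branch point, the
projective plane it covers would be a competitor of area $A(f)/d$.
In higher genus we obtain the following, with no hypothesis on the kernel
of $f_*$.

\begin{cor}\label{crit}
Let $M^3$ be orientable. A nonconstant CMS $f:\Sigma\to M$ of least area is
an immersion under each of the following hypotheses:
\begin{itemize}
\item[(a)] $M$ has positive Ricci curvature;
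\item[(b)] $\pi_2(M)=0$, and $f_*\pi_1(\Sigma)$ does not contain the
fundamental group of a closed orientable surface of positive genus;
\item[(c)] $\pi_2(M)=0$, $f_*$ is surjective, and $M$ contains no closed
embedded orientable incompressible surface of positive genus.
\end{itemize}
\end{cor}

The second alternative of Theorem \ref{main} occurs, and the passage to
$M_f$ is necessary (Remark \ref{sharp}). One might hope to remove the first
alternative, by showing that $\ol f$ {\em always} covers an embedded
surface. This holds for spheres of least area among all essential spheres,
by Meeks and Yau \cite{MY}. It also holds for two-sided $\pi_1$-injective
surfaces with $\chi(\Sigma)\le0$ in $P^2$-irreducible manifolds, by
Freedman, Hass and Scott \cite{FHS}. For projective planes it is false.

\begin{thm}\label{example}
There is a Riemannian metric on $M=\R P^2\times S^1$, and a minimal
immersion $f:\R P^2\to M$ of least area, such that the lift
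$S^2\to S^2\times\R$ of $f$ is not an embedding, nor a covering of an
embedded surface. The mapping $f$ is homotopic to a threefold branched
covering of $\R P^2\times\{0\}$.
\end{thm}

A branch point is {\bf false} if the image of some neighborhood of it is an
embedded disk, and {\bf true} otherwise. True branch points do not occur on
area-minimizing surfaces in dimension three, by the work of Osserman
\cite{O}, Gulliver \cite{G73} and Alt \cite{Alt}; for the boundary case see
the recent paper of Gao \cite{Gao}. A false branch point forces $f$ to
factor through a branched covering \cite{G75}, \cite{G13}. Earlier results
on closed surfaces use a hypothesis which forbids this factorization:
injectivity on $\pi_1$ \cite{SY}, \cite{FHS}, comparison with surfaces of
lower topological type \cite{G77}, or comparison with other homotopy classes
\cite{MY}, \cite{G13}.

Here the factorization is allowed, and we make use of it. By the
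classification of branched coverings due to Gabai and Kazez \cite{GK87},
\cite{GK88}, two branch points can be traded for a tube of zero area. If the
surface crosses itself in $M_f$, this tube can be slid to the crossing,
where it lowers the area. The last step is a cut-and-paste argument of the
classical kind used in \cite{O} and \cite{MY}. The proof of Theorem
\ref{example} rests on a cancellation in the cube of a commutator which goes
back to Culler \cite{Cu}.

\section{Branch points and branched coverings}\label{known}

We collect here the results from the literature on which Theorem \ref{main}
depends.

\begin{thm}\label{factor}
{\rm(\cite{O}, \cite{G73}, \cite{G75}, \cite{G13}.)} A nonconstant CMS
$f:\Sigma\to M^3$ of least area may be written $f=g\circ\pi$, where
$\pi:\Sigma\to N$ is a branched covering of closed connected surfaces and
$g:N\to M$ is a minimal immersion.
\end{thm}

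To be precise, the fundamental theorem of branched immersions
(\cite{G75} in the orientable case, \cite{G13} in general) gives such a
factorization with $g$ a CMS having no false branch points. If $\pi$ has
degree $d$, then $A(h\circ\pi)=d\,A(h)$ for all $h:N\to M$. Hence $g$ has
least area, and by \cite{O}, \cite{G73} it has no true branch points.

The next statement follows from the asymptotic formula of Hartman and
Wintner \cite{HW}, applied to the difference of two minimal graphs; see also
\cite[\S1]{FHS}.

\begin{lem}\label{touch}
If two embedded minimal disks in $M^3$ have a common interior point, then
either they coincide near this point, or they meet transversally at points
arbitrarily close to it.
\end{lem}

A branched covering $\pi:\Sigma\to N$ of degree $d$ is {\bf simple} if every
fiber has at least $d-1$ points, and {\bf primitive} if it is surjective on
$\pi_1$. The orientation character of $\Sigma$ is the pullback of that of
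$N$. So if $\pi$ is primitive, $\Sigma$ is orientable exactly when $N$ is.

\begin{thm}\label{GK}
{\rm(Gabai and Kazez \cite{GK87}, \cite{GK88}.)} Let $\pi,\pi':\Sigma\to N$
be simple primitive branched coverings of closed connected surfaces, of the
same degree. Then there are homeomorphisms $\alpha$ of $\Sigma$ and $\beta$
of $N$ with $\pi=\beta\circ\pi'\circ\alpha$.
\end{thm}

This is the uniqueness conjecture of Berstein and Edmonds \cite{BE}. The
case $N=S^2$ is classical. The case $N=\R P^2$, which is the only one needed
for Corollary \ref{rp2}, may be found in Skora \cite{Sk}.

\section{Tubes}\label{tubes}

Call two mappings $h:\Sigma\to M$ and $h':\Sigma'\to M$ {\bf similar} if
$h'\circ\alpha$ is homotopic to $h$ for some homeomorphism
$\alpha:\Sigma\to\Sigma'$. We may take $\alpha$ to be a diffeomorphism.
Thus if $f$ has least area, then $A(f)\le A(h)$ for every Lipschitz mapping
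$h$ similar to $f$.

Let $\Sigma_0$ be a closed surface, possibly disconnected, and let
$h_0:\Sigma_0\to M$ be Lipschitz. Choose distinct points
$a_1,b_1,\dots,a_k,b_k$ of $\Sigma_0$, and Lipschitz paths $c_i$ in $M$ from
$h_0(a_i)$ to $h_0(b_i)$. Remove small disks about $a_i$ and $b_i$, and join
the two boundary circles by an annulus. This can be done in two ways, which
differ by a reflection of one circle, and we allow either. Collapsing the
parallel circles of each annulus to points maps the new surface onto
$\Sigma_0$ with $k$ arcs attached. Follow this by $h_0$ on $\Sigma_0$ and by
$c_i$ on the $i$-th arc. We call the result a {\bf tube mapping} built on
$h_0$, with {\bf feet} $a_i,b_i$. It is Lipschitz, and its area is $A(h_0)$.
Each of the following operations replaces it by a similar tube mapping:
\begin{itemize}
\item[(i)] a homotopy of $c_i$ with fixed endpoints;
\item[(ii)] a homotopy of $h_0$, each $c_i$ being prolonged by the tracks of
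its feet;
\item[(iii)] moving a foot along a path in $\Sigma_0$ which avoids the other
feet, the corresponding $c_i$ being prolonged by the image of this path.
\end{itemize}
The first two are homotopies of the tube mapping. The third is (ii), applied
to the composition of $h_0$ with an isotopy of $\Sigma_0$, followed by a
change of variables. The same definitions apply to mappings into a surface.

\begin{lem}\label{normal}
Let $\pi:\Sigma\to N$ be a primitive branched covering of degree $d$ with at
least one branch point. Then $\pi$ is similar to a tube mapping, with at
least one tube and with all paths constant, built on an unbranched covering
$p:N_0\to N$ of degree $d$. If $N$ is nonorientable, we may arrange that
$N^+$ is a component of $N_0$.
\end{lem}

\begin{proof}
Note that $d\ge2$. After a perturbation near its branch points, $\pi$ is
simple, with $r=d\chi(N)-\chi(\Sigma)>0$ branch values. Its monodromy
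expresses a product of $r$ transpositions as a product of commutators or of
squares. Hence $r=2k$ with $k\ge1$.

We first construct a connected tube mapping into $N$, surjective on
$\pi_1$, with exactly $k$ tubes. Each tube will join two points of one fiber
of $p$ along a constant path, and different tubes will use different fibers.
It suffices to use at most $k$ tubes, since more can be added at will.

If $N=S^2$, then $\chi(\Sigma)\le2$ gives $k\ge d-1$. Take $d$ copies of
$N$, and join them by $d-1$ tubes.

If $N$ is orientable of positive genus, take a connected cyclic covering of
degree $d$, and one tube joining consecutive sheets. The image of $\pi_1$
contains the kernel of the monodromy $\pi_1(N)\to\Z/d$, and also an element
whose monodromy is a generator. So it is all of $\pi_1(N)$.

If $N$ is nonorientable, we shall include $N^+$ in $N_0$. Surjectivity on
$\pi_1$ then follows as soon as the image contains an orientation-reversing
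loop. Suppose first that $N=\R P^2$. Then $\chi(\Sigma)\le1$ gives
$k\ge\lfloor d/2\rfloor$. For odd $d$, take one copy of $N$ and $(d-1)/2$
copies of $N^+$, joined by $(d-1)/2$ tubes. For even $d$, take $d/2$ copies
of $N^+$, joined by $d/2-1$ tubes, and one more tube between the two sheets
of one copy.

Suppose finally that $N$ is nonorientable with $\chi(N)\le0$. For $d=2$,
take $N^+$ and a tube between its sheets. For $d\ge3$, join $N^+$ by one
tube to a connected nonorientable covering of degree $d-2$. Such a covering
exists: collapsing all but two cross-caps maps $\pi_1(N)$ onto the Klein
bottle group $\langle s,t\mid sts^{-1}=t^{-1}\rangle$, and the preimage of
$\langle s,t^{d-2}\rangle$ has index $d-2$ and contains an
orientation-reversing loop.

Now, in place of each tube, slit the two sheets over a short arc of $N$ and
join them crosswise. This gives a simple branched covering $\pi'$ with $2k$
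branch values. With the corresponding choice of gluing for the tubes, $\pi'$
is similar to our tube mapping, because the two differ only on annuli which
both send into disks of $N$. In particular $\pi'$ is primitive. Its domain
has the same Euler characteristic and orientability as $\Sigma$, so it is
homeomorphic to $\Sigma$. By Theorem \ref{GK}, $\pi$ is similar to
$\beta\circ\pi'$ for a homeomorphism $\beta$ of $N$. Replace $p$ by
$\beta\circ p$, and give $N_0$ the smooth structure pulled back by this
covering. An orientable component of degree two over a nonorientable $N$ is
still the orientation cover, so the last assertion is preserved.
\end{proof}

\begin{lem}\label{cross}
Let $h$ be a tube mapping into $M^3$ built on $h_0$. Suppose that one of its
tubes has a constant path, that $h_0$ is a minimal immersion near the feet
$a,b$ of this tube, and that the tangent planes of $h_0$ at $a$ and $b$ are
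distinct. Then $h$ is similar to a Lipschitz mapping of strictly smaller
area.
\end{lem}

\begin{proof}
Choose disjoint disks $D_a,D_b$ about $a,b$, containing no other feet, which
$h_0$ embeds in a coordinate ball $U$. Their images cross transversally along
a smooth arc. Let $J$ be a short subarc, interior to both disks. Cut $D_a$
and $D_b$ along their copies of $J$, so that each acquires two banks. Glue
each bank of $D_a$ to one bank of $D_b$, matching points with the same image.
The two ways of doing this differ by a reflection of one of the slit circles.
Therefore one of them yields an annulus which joins $\partial D_a$ to
$\partial D_b$ in the same manner as the given tube. This annulus is
bi-Lipschitz to a smooth one.

Keeping the other tubes, we obtain a Lipschitz mapping $h_1$ with
$A(h_1)=A(h)$. The mappings $h_1$ and $h$ agree outside an annulus, which
both send into the contractible set $U$. Hence they are similar.

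A small disk $\Delta$ in the domain of $h_1$, centered at an interior point
of one of the two seams, is mapped to two minimal half-disks with a common
edge in $J$. Their inward unit conormals $\nu_1,\nu_2$ along $J$ satisfy
$\nu_1+\nu_2\ne0$, since the tangent planes differ. Choose a vector field $X$
on $M$, supported away from $h_1(\partial\Delta)$, which along this edge is a
nonnegative multiple of $\nu_1+\nu_2$, not identically zero. Deform
$h_1|_\Delta$ by the flow of $X$, and leave the rest of $h_1$ fixed. The
first variation of area is $-\int_J\langle X,\nu_1+\nu_2\rangle\,ds<0$.
\end{proof}

\section{False branch points}\label{false}

We can now prove Theorem \ref{main}. Suppose that $f$ has a branch point. A
homotopy of $\ol f$ projects to a homotopy of $f$, so $\ol f$ has least area.
Replacing $M$ by $M_f$, we may therefore assume that $f$ is surjective on
$\pi_1$.

Write $f=g\circ\pi$ as in Theorem \ref{factor}. The subgroup
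$\pi_*\pi_1(\Sigma)$ has finite index in $\pi_1(N)$. Replace $N$ by the
corresponding unbranched covering space. Then $g:N\to M$ is still a minimal
immersion, it is surjective on $\pi_1$, and $\pi$ is primitive. Since $g$ is
an immersion, $\pi$ has a branch point. Let $d$ be its degree. By Lemma
\ref{normal}, $f$ is similar to a tube mapping $h$, with constant paths,
built on $g\circ p:N_0\to M$. Moreover
\begin{equation}\label{same}
A(h)=d\,A(g)=A(f).
\end{equation}

We claim that $g$ has no transverse double point. Suppose instead that
$g(x)=g(y)$, with distinct tangent planes at $x$ and $y$. Any path in $N$
from $x$ to $y$ is mapped by $g$ to a loop. As $g$ is surjective on $\pi_1$,
we may precede the path by a loop at $x$ so as to obtain a path $\delta$ from
$x$ to $y$ for which
\begin{equation}\label{null}
g\circ\delta\ \text{ is null-homotopic in } M.
\end{equation}
Choose one tube of $h$, with feet $a,b$ lying over a point $z\in N$. We may
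assume that no foot of $h$ lies over $x$ or $y$, by moving both feet of a
tube slightly if necessary. Let $\sigma$ be a path in $N$ from $z$ to $x$.
By operation (iii), move $a$ along the lift of $\sigma$, and then $b$ along
the lift of $\sigma\delta$. A small perturbation of the lifted paths, with
fixed endpoints, keeps them away from the other feet.

The new feet lie over $x$ and $y$. The path of the tube is now homotopic to
$$(g\circ\sigma)^{-1}(g\circ\sigma)(g\circ\delta),$$
so by \eqref{null} and operation (i) we may take it to be constant. Lemma
\ref{cross} applies, whichever gluing the tube now has. It gives a mapping
similar to $f$ whose area, by \eqref{same}, is less than $A(f)$. This
contradiction proves the claim.

By Lemma \ref{touch}, whenever $g(x)=g(y)$ the sheets of $g$ at $x$ and $y$
coincide near their common point. Since $N$ is compact, $S=g(N)$ is a closed
embedded minimal surface, and $g:N\to S$ is a covering. Thus $f$ is a
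branched covering of $S$.

It remains to show that $S^+\to M$ has least area. First, $N^+\to M$ has
least area. If $N$ is orientable, this was observed after Theorem
\ref{factor}, and the argument applies equally to the present $N$. If not,
we may take $N^+$ to be a component of $N_0$. A homotopy which lowered its
area would, by operation (ii) and \eqref{same}, give a mapping similar to $f$
of smaller area. Finally, $N^+$ is an orientable covering space of $S$, so it
covers $S^+$. A homotopy which lowered the area of $S^+$ would therefore
lower that of $N^+$. This completes the proof of Theorem \ref{main}.
\hfill$\square$

\begin{proof}[Proof of Corollary \ref{rp2}]
Let $d$ and $r>0$ be the degree and the total branching order of
$\ol f:\R P^2\to S$. The Riemann--Hurwitz formula $1=d\chi(S)-r$ shows that
$\chi(S)>0$. Also $S$ is nonorientable, since $\R P^2$ is. Hence $S$ is a
projective plane and $d=1+r$. As in Lemma \ref{normal}, $r$ is even, so $d$
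is odd and at least $3$. Comparing orientation characters, we see that
$\R P^2\to S$ is an isomorphism on $\pi_1$.

An embedded projective plane is $\pi_1$-injective (cf.\ \cite{BBEN}). For if
its nontrivial loop were null-homotopic, the loop would preserve the
orientation of $M_f$ and so reverse the normal of $S$. It would then have odd
intersection number with $S$, which is impossible for a null-homotopic loop.
Thus $f$ is injective on $\pi_1$, and $\pi_1(M_f)=\Z/2$. The preimage of $S$
in the universal cover is an embedded sphere $S^+$, and the lift of $f$
covers it with degree $d$. Since $S^+$ has least area, and its area is
positive, it is not null-homotopic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
Suppose that $f$ has a branch point. Since $M_f$ is orientable, $S^+$ has a
unit normal $\nu$. In case (a), the second variation of area in the direction
$\nu$ is $-\int(\mathrm{Ric}(\nu,\nu)+|I\!I|^2)<0$, contrary to Theorem
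\ref{main}.

In cases (b) and (c), note that $S^+\to M_f$ is homotopic to an embedded
orientable surface $F$: either $S$ itself, or the boundary of a tubular
neighborhood of $S$. Compress $F$ along embedded disks as long as possible.
By the loop theorem \cite{He}, each component of the final surface is a
sphere or is $\pi_1$-injective of positive genus. The hypotheses exclude the
latter, and they make each sphere null-homotopic. So the final surface is
homotopic to a mapping of area zero.

A surface is similar to a tube mapping built on the result of compressing it
once, the path being the cocore of the compression. By operation (ii) and
induction, $F$ is also homotopic to a mapping of area zero. This again
contradicts Theorem \ref{main}.
\end{proof}

\section{An immersion of $\R P^2$ which does not embed}\label{ex}

In this section we prove Theorem \ref{example}. Let $M=\R P^2\times S^1$,
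where $S^1=\R/\Z$. A mapping $\R P^2\to M$ which is nontrivial on $\pi_1$
lifts to a mapping $S^2\to S^2\times\R$. Its first component commutes with
the antipodal mapping, and therefore has odd degree. We call the absolute
value of this number the {\bf degree} of the original mapping.

\medskip
{\bf The metric.} Regard $\R P^2$ as the Riemann sphere modulo
$z\mapsto-1/\ol z$, and let $D=\{|z|\le\frac12\}\subset\R P^2$. Let $G$ be
the Whitehead curve in the interior of $D\times S^1$. That is, $G$ meets the
slab $D\times[-\frac14,\frac14]$ in two arcs forming a single clasp, one with
both ends on the top face and one with both ends on the bottom face. Outside
the slab these ends are joined by two vertical segments. The preimage of $G$
in $S^2\times\R$ consists of two infinite chains of circles, and consecutive
circles in a chain form a Hopf link.

Let $T=B\times S^1$ be a thin tubular neighborhood of $G$, where $B$ is a
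disk. Give $S^2$ the round metric $\gamma_1$ of area one. Choose a smooth
mapping $B\to S^2$ which takes a smaller concentric open disk
diffeomorphically onto $S^2\setminus\{\infty\}$, and takes the rest of $B$ to
$\infty$. Let $\Phi:M\to S^2$ be its composition with the projection
$T\to B$, extended by $\infty$ outside $T$. Fix any metric $\gamma_0$ on $M$,
and put
$$\gamma=\Phi^*\gamma_1+\varepsilon\gamma_0,\qquad\varepsilon>0 .$$
For $\zeta\ne\infty$, the curve $G_\zeta=\Phi^{-1}(\zeta)$ is isotopic to
$G$. Since $\Phi$ does not increase lengths, the area formula gives
\begin{equation}\label{count}
A(h)\ \ge\ A(\Phi\circ h)=\int_{S^2}\#\,h^{-1}(G_\zeta)\,d\zeta
\end{equation}
for every Lipschitz mapping $h$ of a closed surface into $M$. For fixed $h$,
we have $A(h)\to A(\Phi\circ h)$ as $\varepsilon\to0$.

\begin{lem}\label{lower}
For every $\varepsilon>0$, a mapping $S^2\to M$ which is not null-homotopic
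has area at least $4$. A mapping $\R P^2\to M$ which is nontrivial on $\pi_1$
has area at least $2$.
\end{lem}

\begin{proof}
The second statement follows from the first by passing to the double cover.
For the first we may assume, by approximation, that the mapping is smooth.
Let $u:S^2\to S^2\times\R$ be a lift. It has nonzero degree, and for almost
every $\zeta$ it is transverse to the two chains over $G_\zeta$.

For a point $(x,t)$ outside the image of $u$, let $w(x,t)$ be the algebraic
intersection number of $u$ with the ray $\{x\}\times[t,\infty)$. Then $w$ is
locally constant, is zero for large $t$, and is nonzero for large $-t$.
Suppose that $u$ misses one of the chains. Regard $S^2\times\R$ as $S^3$
minus two points. The complement of a Hopf link in $S^3$ is homotopy
equivalent to a torus, so $u$ is null-homotopic in the complement of any two
consecutive circles. Hence $u$ has intersection number zero with an arc
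joining them, and $w$ takes the same value on both. Then $w$ is constant
along the whole chain, which is absurd.

So $u$ meets each chain. It meets each circle an even number of times, since
the circles are null-homotopic. Thus there are at least four intersection
points, and \eqref{count} completes the proof.
\end{proof}

\begin{lem}\label{upper}
For small $\varepsilon$ there is a mapping $h:\R P^2\to M$, homotopic to a
threefold branched covering of $\R P^2\times\{0\}$, with $A(h)<5$.
\end{lem}

\begin{proof}
Let $W=(D\times S^1)\setminus\operatorname{int}T$, and let $m$ be the loop
$\partial D\times\{0\}$. It is homotopic in $W$ to the boundary of the top
face of the slab, which is pierced by the two ends of the upper arc in
opposite directions. In a diagram of the clasp, the upper arc passes under
the lower arc exactly once. By the Wirtinger relation, the meridians at its
two ends are therefore $a$ and $bab^{-1}$, where $a$ and $b$ are meridians of
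$G$. Thus, up to conjugacy and inversion, $m=aba^{-1}b^{-1}$ in $\pi_1(W)$.

Deleting the four underlined letters from
$$m^3=a\,\underline{b}\,a^{-1}\,b^{-1}\,\underline{a}\,b\,a^{-1}\,
\underline{b^{-1}}\,a\,b\,\underline{a^{-1}}\,b^{-1}$$
leaves a word which reduces to $1$. Since $uxv=(uxu^{-1})uv$, it follows that
$m^3$ is a product of four conjugates of meridians and their inverses.
Consequently $m^3$ bounds a Lipschitz disk $\Delta$ in $D\times S^1$ which
consists of four meridian disks $B\times\{\text{point}\}$ of $T$, together
with a part lying in $W$.

The mapping $z\mapsto z^3$ induces a threefold branched covering
$\R P^2\to\R P^2\times\{0\}$. The preimage of $D$ is a single disk, whose
boundary is mapped to $m^3$. Let $h$ be obtained by replacing the mapping on
this disk by $\Delta$. The homotopy class is unchanged, because
$\pi_2(D\times S^1)=0$. The composition $\Phi\circ h$ is constant outside the
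four meridian disks, and has area one on each of them. Hence $A(h)\to4$ as
$\varepsilon\to0$.
\end{proof}

Fix such an $\varepsilon$, and let $\mu<5$ be the infimum of area in the
homotopy class of $h$. Then $\mu$ is also the infimum of energy for the round
conformal structure. Indeed, if $v$ is smooth and $\gamma_2$ is the round
metric of $\R P^2$, then $v^*\gamma+\eta\gamma_2$ is conformal to $\gamma_2$
by way of a diffeomorphism $\alpha$, necessarily isotopic to the identity.
The energy of $v\circ\alpha$ is at most the area of this metric, which tends
to $A(v)$ as $\eta\to0$.

\medskip
{\bf Existence of a minimizer.} We use the results of Sacks and Uhlenbeck
\cite{SU}, whose proofs do not depend on an orientation of the domain. For
$s>1$, the integral $\int(1+|du|^2)^s$ has a smooth minimizer $u_s$ in the
homotopy class of $h$, and $E(u_s)\to\mu$ as $s\to1$. Along a subsequence,
$u_s$ converges in $C^1$, locally in the complement of a finite set, to a
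harmonic mapping which extends smoothly to $f:\R P^2\to M$. In particular
$E(f)\le\mu$. Since $\pi_1(\R P^2)$ is carried by a loop avoiding the finite
set, $f$ is nontrivial on $\pi_1$.

Given $\eta>0$, surround the exceptional points by small disjoint disks
$D_i$. If these are small enough and $s$ is close enough to $1$, then the
area of $u_s$ outside the $D_i$ exceeds $A(f)-\eta$. Moreover each loop
$u_s(\partial D_i)$ bounds a disk of area less than $\eta$, within a convex
ball containing $f(D_i)$. This disk and $u_s|_{D_i}$ together form a sphere
$v_i$. If some $v_i$ were not null-homotopic, Lemma \ref{lower} would give
$$E(u_s)\ \ge\ A(u_s)\ \ge\ (2-\eta)+(4-\eta).$$
For small $\eta$, this contradicts $E(u_s)\to\mu<5$. Hence all $v_i$ are
null-homotopic, and $f$ is homotopic to $u_s$, and so to $h$. It follows that
$\mu\le A(f)\le E(f)\le\mu$. Therefore $f$ is a CMS of least area.

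\medskip
{\bf Conclusion.} If $f$ had a branch point, then by Corollary \ref{rp2} it
would cover a $\pi_1$-injective projective plane at least three times. Lemma
\ref{lower} would then give $A(f)\ge6$. So $f$ is an immersion. Its lift
$S^2\to S^2\times\R$ has degree $\pm3$, whereas an embedded sphere in
$S^2\times\R$ has degree $0$ or $\pm1$. Hence the lift is not an embedding.
Since $S^2\times\R$ contains no embedded projective plane, the lift is not a
covering of an embedded surface either. This proves Theorem \ref{example}.
\hfill$\square$

\begin{rem}\label{sharp}
\rm The second alternative of Theorem \ref{main} occurs for every conformal
branched covering $\pi:\Sigma\to N$ of closed surfaces. Give $N\times S^1$
the product metric, and let $f=(\pi,0)$. The projection to $N$ does not
increase area. A mapping homotopic to $\pi$ covers almost every point of $N$
at least $\deg\pi$ times, as one sees on the orientation covers. Hence $f$
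has least area. In particular, the homotopy class of Theorem \ref{example}
contains a branched minimizer for one metric and an immersed minimizer for
another.

The surface $S$ need not embed in $M$ itself. Let $c$ be a primitive,
non-simple closed geodesic on a closed orientable hyperbolic surface $F$. Let
$f$ be a conformal branched covering of the flat immersed torus $c\times S^1$
in $F\times S^1$. In the covering space of $F$ associated with $c$, the
nearest-point projection onto $c$ does not increase lengths. The preceding
argument then shows that $f$ has least area, although its image crosses
itself.
\end{rem}

\begin{rem}
\rm Theorem \ref{example} depends on $\pi_2(M)\ne0$, and its projective plane
does not minimize area among all homotopically nontrivial ones. We have not
been able to decide whether, for every metric on $\R P^3$, a nonconstant
projective plane of least area is embedded. By Corollary \ref{rp2} it is
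immersed, and by \cite{BBEN} the infimum of area among embedded projective
planes is attained. What we leave open is whether an immersed projective
plane can do better.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Alt} H. W. Alt, Verzweigungspunkte von H-Fl\"achen I, Math. Z.
{\bf 127} (1972), 333--362; II, Math. Ann. {\bf 201} (1973), 33--56.
\bibitem{BE} I. Berstein and A. L. Edmonds, On the classification of generic
branched coverings of surfaces, Illinois J. Math. {\bf 28} (1984), 64--82.
\bibitem{BBEN} H. Bray, S. Brendle, M. Eichmair and A. Neves, Area-minimizing
projective planes in 3-manifolds, Comm. Pure Appl. Math. {\bf 63} (2010),
1237--1247.
\bibitem{Cu} M. Culler, Using surfaces to solve equations in free groups,
Topology {\bf 20} (1981), 133--145.
\bibitem{FHS} M. Freedman, J. Hass and P. Scott, Least area incompressible
surfaces in 3-manifolds, Invent. Math. {\bf 71} (1983), 609--642.
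\bibitem{GK87} D. Gabai and W. H. Kazez, The classification of maps of
surfaces, Invent. Math. {\bf 90} (1987), 219--242.
\bibitem{GK88} D. Gabai and W. H. Kazez, The classification of maps of
nonorientable surfaces, Math. Ann. {\bf 281} (1988), 687--702.
\bibitem{Gao} R. Gao, Boundary branch points of Douglas--Rad\'o disks in
$\R^3$, arXiv:2611.41708.
\bibitem{G73} R. Gulliver, Regularity of minimizing surfaces of prescribed
mean curvature, Ann. of Math. {\bf 97} (1973), 275--305.
\bibitem{G75} R. Gulliver, Branched immersions of surfaces and reduction of
topological type, I, Math. Z. {\bf 145} (1975), 267--288.
\bibitem{G77} R. Gulliver, Branched immersions of surfaces and reduction of
topological type, II, Math. Ann. {\bf 230} (1977), 25--48.
\bibitem{G13} R. Gulliver, Branch points of area-minimizing projective
planes, arXiv:1308.5997.
\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of
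non-parabolic partial differential equations, Amer. J. Math. {\bf 75}
(1953), 449--476.
\bibitem{He} J. Hempel, 3-Manifolds, Ann. of Math. Studies {\bf 86},
Princeton University Press, 1976.
\bibitem{MY} W. H. Meeks III and S.-T. Yau, Topology of three-dimensional
manifolds and the embedding problems in minimal surface theory, Ann. of
Math. {\bf 112} (1980), 441--484.
\bibitem{O} R. Osserman, A proof of the regularity everywhere of the
classical solution to Plateau's problem, Ann. of Math. {\bf 91} (1970),
550--569.
\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions
of 2-spheres, Ann. of Math. {\bf 113} (1981), 1--24.
\bibitem{SY} R. Schoen and S.-T. Yau, Existence of incompressible minimal
surfaces and the topology of three dimensional manifolds with non-negative
scalar curvature, Ann. of Math. {\bf 110} (1979), 127--142.
\bibitem{Sk} R. Skora, Maps between surfaces, Trans. Amer. Math. Soc.
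{\bf 291} (1985), 669--679.
\end{thebibliography}

\end{document}
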